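\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Optimal Moment Condition for Collisions\\ in Dynamic Random Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two conditionally independent random walks among space-time stationary dynamic conductances on $\Z^2$ collide infinitely often whenever the conductances have finite mean. This removes the Markov, reversibility and second moment assumptions from a theorem of Halberstam and Hutchcroft. Every distribution of infinite mean is the marginal of a counterexample. We also give a sharp logarithmic lower bound on the number of collisions, and extend the qualitative theorem to all unimodular dynamic networks whose time average is recurrent.
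\end{abstract}

\section{Introduction}

Two random walks \textbf{collide} when they are at the same vertex at the same moment. On $\Z^d$ the difference of two independent walks is again a random walk, so there are infinitely many collisions precisely in the recurrent dimensions. Without spatial homogeneity, recurrence is no longer enough, as the comb graph of Krishnapur and Peres \cite{KP} shows. After work on percolation clusters and other specific models \cite{BPS,CC}, Hutchcroft and Peres \cite{HP} proved that homogeneity in distribution restores the implication: walks on a recurrent reversible random rooted graph collide infinitely often. See \cite{AM} for recent applications and a partial converse.

This paper concerns walks among \emph{dynamic} conductances. An environment on $\Z^d$ gives each nearest-neighbour edge $e$ a locally integrable function $t\mapsto\eta_t(e)\geq0$, and a walk at an endpoint of $e$ crosses it at rate $\eta_t(e)$. A random environment is \textbf{stationary} if its law is invariant under translations of space and time. Halberstam and Hutchcroft \cite[Theorem 1.1]{HH} proved that two walks in a stationary environment on $\Z^2$ collide infinitely often under either of two hypotheses:
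\begin{enumerate}
\item[(A1)] the environment is a strongly reversible Markov process with a finite second moment;
\item[(A2)] the walk run backwards in time satisfies an invariance principle under Brownian scaling.
\end{enumerate}
The invariance principles of \cite{ACDS,BR}, which can be used to verify (A2), require non-degeneracy assumptions on the conductances. To our knowledge, \cite{HH} remains the most general work on collisions in this setting. More is known for dynamical percolation, where recurrence, comparison with the static walk, and collisions are studied in \cite{PSS}, \cite{HS} and \cite{Ast} respectively.

Our main theorem requires only finiteness of the first moment
\[
\|\eta\|_1:=\E\int_0^1\sum_{x\sim0}\eta_t(\{0,x\})\dd t.
\]
Throughout, $\pr$ and $\E$ average over both the environment and the walks.

\begin{theorem}\label{thm:main}
Let $\eta$ be a stationary random environment on $\Z^2$ with $\|\eta\|_1<\infty$. Let $X$ and $Y$ be walks in $\eta$, started from the origin at time zero and conditionally independent given $\eta$. Almost surely, $\{n\in\N:X_n=Y_n\}$ is infinite and $\{t\geq0:X_t=Y_t\}$ has infinite Lebesgue measure. Moreover, there is a universal sequence $\eps_n\to0$ such that $N_n=\#\{1\leq j\leq n:X_j=Y_j\}$ satisfies
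\begin{equation}\label{eq:main}
\pr(N_n<k)\leq\Bigl(2\pi\|\eta\|_1+\eps_n(1+\|\eta\|_1)\Bigr)\frac{k}{\log n}
\qquad\text{for all integers $n\geq2$, $k\geq1$.}
\end{equation}
\end{theorem}

For example, the theorem covers every stationary $\{0,1\}$-valued environment, however long its edges stay closed. The estimate \eqref{eq:main} says that the number of collisions is, in probability, at least of the order $\log n$ familiar from simple random walk \cite{ET}. The constant $2\pi$ is attained by constant environments (Remark~\ref{rem:constant}).

No weaker condition on the distribution of the conductances suffices, even if the structural assumptions of (A1) are retained.

\begin{theorem}[The first moment is optimal]\label{thm:sharp}
Let $\nu$ be any probability measure on $[0,\infty)$ with infinite mean. There is a stationary, non-explosive, strongly reversible Markovian environment on $\Z^2$ in which every $\eta_t(e)$ has law $\nu$, and for which the set $\{t\geq0:X_t=Y_t\}$ is almost surely bounded.
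\end{theorem}

This threshold is specific to the dynamic model. Static conductances on $\Z^2$ with a Cauchy tail have infinite mean but form a recurrent network \cite{Berger}.

The qualitative part of Theorem~\ref{thm:main} is an instance of a general principle. Let $V$ be a countably infinite set, and allow any pair of vertices to carry a conductance. If the law of $\eta$ is invariant under time shifts, we define the \textbf{time-averaged network} by
\[
\bar\eta(e)=\lim_{n\to\infty}\frac1n\int_0^n\eta_t(e)\dd t.
\]
We call $\eta$ \textbf{recurrent} if, for each $x$, the walk started from $x$ at time zero is almost surely at $x$ at infinitely many positive integer times. We say that $\eta$ has the \textbf{infinite collisions property} if, for each $x$, two conditionally independent such walks almost surely collide at infinitely many positive integer times. The set of all collision times then has infinite Lebesgue measure (Lemma~\ref{lem:leb}). Unimodularity is defined in Section~\ref{sec:env}.

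\begin{theorem}[A recurrent time average suffices]\label{thm:general}
Let $\eta$ be a time-stationary random environment on $V$.
\begin{enumerate}
\item[\emph{(i)}] If the network $\bar\eta$ is almost surely recurrent, then $\eta$ is recurrent.
\item[\emph{(ii)}] If $\eta$ is recurrent and unimodular, then $\eta$ has the infinite collisions property.
\end{enumerate}
\end{theorem}

Part (i) needs no spatial homogeneity, and part (ii) needs no moment condition. For static environments, (ii) is the continuous-time theorem of \cite{HP}. The hypothesis of (i) holds whenever the \textbf{mean network} $m(e)=\E\int_0^1\eta_t(e)\dd t$ is recurrent. We therefore obtain both recurrence and infinite collisions in the setting of Theorem~\ref{thm:main}, and for stationary long-range environments on $\Z^d$, $d\in\{1,2\}$, with $m(\{x,y\})\leq C|x-y|^{-2d}$, since such networks are recurrent \cite{Baumler}. The theorem also applies to dynamical percolation on any infinite recurrent unimodular random graph.

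The walks may be started at different vertices, without the time-ergodicity assumed in \cite[Corollary 1.3]{HH}.

\begin{corollary}\label{cor:start}
Let $\eta$ be time-stationary, recurrent and unimodular, and let $X$ and $Y$ be conditionally independent walks started from $x$ and $y$ at time zero. Almost surely, if $x$ and $y$ are joined by a path of edges with $\bar\eta>0$, then the walks collide at infinitely many integer times and on a set of infinite Lebesgue measure. Otherwise they never meet.
\end{corollary}

\noindent\textbf{The hypothesis (A2).}
Theorem~\ref{thm:main} makes (A2) unnecessary when $\|\eta\|_1<\infty$, but does not address environments of infinite mean that satisfy it. We show in Proposition~\ref{prop:reversal} that the infinite collisions property is invariant under time reversal. Consequently, the forward walk may be used in place of the backward walk in (A2).

\medskip
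\noindent\textbf{One-dimensional models.}
On $\Z$, a first moment was already known to suffice for two walks \cite[Proposition 1.5]{HH}. Our method gives simultaneous collisions of three.

\begin{proposition}\label{prop:triple}
Let $\eta$ be a stationary nearest-neighbour environment on $\Z$ with $\|\eta\|_1<\infty$. If $X,Y,Z$ are conditionally independent walks started from the origin at time zero, then almost surely $X_n=Y_n=Z_n$ for infinitely many $n\in\N$.
\end{proposition}

\noindent\textbf{About the proof and organisation.}
In \cite{HH}, reversibility is used to bound the displacement of the walk through a Markov-type inequality. We instead bound return times directly. Section~\ref{sec:env} proves a Dirichlet principle which bounds capacities in a time-stationary environment by energies in its mean network. The model for this is the comparison of capacities under a \emph{sector condition}, due to Gaudilli\`ere and Landim \cite[Lemma 2.6]{GL}. Our chain need not satisfy a sector condition. The key observation is that the sector inequality does hold, with constant one, when one of its two arguments does not depend on the environment. A related use of Cauchy--Schwarz against a fixed test function appears in the work of Li and Park \cite{LiPark} on conductances that increase in time.

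In Section~\ref{sec:proofs} we apply the Dirichlet principle to the pair $(X,Y)$ to prove Theorem~\ref{thm:main}. We then prove Theorem~\ref{thm:general} by combining the last-collision identity of \cite{HP,HH} with Poincar\'e recurrence. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

\section{Time-stationary environments}\label{sec:env}

Let $V$ be countably infinite and let $E$ be the set of unordered pairs of distinct vertices. An \textbf{environment} is a measurable function $\eta:\R\times E\to[0,\infty)$, taken up to null sets of times, such that $\eta_t(x):=\sum_{y\neq x}\eta_t(\{x,y\})$ is locally integrable in $t$ for each $x$. The set $\Omega$ of environments is a Borel subset of the Polish space $L^1_{\mathrm{loc}}(\R)^E$. Write $(\theta_s\eta)_t=\eta_{s+t}$ and $(R\eta)_t=\eta_{-t}$.

A random environment is \textbf{time-stationary} if its law is preserved by every $\theta_s$. It is \textbf{unimodular}, with root $o\in V$, if it satisfies the mass-transport principle
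\begin{equation}\label{eq:mtp}
\E\sum_{v\in V}F(\eta,o,v)=\E\sum_{v\in V}F(\eta,v,o)
\end{equation}
for every Borel $F:\Omega\times V^2\to[0,\infty]$ that is invariant under simultaneous relabelling of the vertices in its three arguments. Translation-invariant environments on $\Z^d$, of any range, are unimodular. So are environments given by i.i.d.\ processes on the edges of an infinite unimodular random graph \cite{AL}, once the vertices are enumerated. If a relabelling-invariant property of $(\eta,v)$ holds almost surely at $o$, then it holds almost surely at every vertex: apply \eqref{eq:mtp} with $F(\eta,u,v)$ the indicator that it fails at $u$.

\medskip
\noindent\textbf{The walk.}
The walk in $\eta$ jumps from $x$ to $y$ at rate $\eta_t(\{x,y\})$. It is killed if it explodes, after which it neither visits vertices nor collides. (Thus non-explosion is part of the conclusion of Theorem~\ref{thm:main}.) We write $P^\eta_{s,t}(x,y)$, $s\leq t$, for its transition probabilities, and $\E^\eta_x$ for expectation given $\eta$ when it starts from $x$ at time zero.

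For finite $\Lambda\subset V$, let $L^\Lambda_t$ be the symmetric $\Lambda\times\Lambda$ matrix with off-diagonal entries $\eta_t(\{x,y\})$ and diagonal entries $-\eta_t(x)$. The transition matrices $P^\Lambda_{s,t}$ of the walk killed on leaving $\Lambda$ are the absolutely continuous solutions of
\[
\partial_sP^\Lambda_{s,t}=-L^\Lambda_sP^\Lambda_{s,t},\qquad
\partial_tP^\Lambda_{s,t}=P^\Lambda_{s,t}L^\Lambda_t,\qquad P^\Lambda_{t,t}=I,
\]
and increase entrywise to $P^\eta_{s,t}$ as $\Lambda\uparrow V$. Transposing these equations gives
\begin{equation}\label{eq:transpose}
P^\eta_{s,t}(x,y)=P^{R\eta}_{-t,-s}(y,x).
\end{equation}
Hence the rows and columns of $P^\eta_{s,t}$ have sums at most one, and $P^\eta_{s,t}$ is a contraction on $\ell^2(V)$.

\medskip
\noindent\textbf{Networks.}
For $c:E\to[0,\infty]$ and finitely supported $f:V\to\R$, put
\[
\cE_c(f)=\sum_{\{x,y\}\in E}c(\{x,y\})\bigl(f(x)-f(y)\bigr)^2,
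\]
with $\infty\cdot0=0$. When the total conductance at each vertex is finite, write $\cE_c(f,g)$ for the associated bilinear form. We call $c$ \textbf{recurrent} if, for every $x$, the infimum of $\cE_c(f)$ over finitely supported $f$ with $f(x)=1$ is zero. For finite total conductances this is the usual notion of recurrence of every component; see \cite[Chapter 2]{LP}.

Suppose that $\eta$ is time-stationary, and let $\mathcal I$ be the $\sigma$-algebra of $\theta_1$-invariant events. By Birkhoff's theorem for non-negative functions, the forward and backward time averages exist in $[0,\infty]$ and both equal
\begin{equation}\label{eq:birkhoff}
\bar\eta(e)=\E\Bigl[\int_0^1\eta_t(e)\dd t\Bigm|\mathcal I\Bigr]
\end{equation}
almost surely. In particular $\E\,\cE_{\bar\eta}(f)=\cE_m(f)$, so recurrence of $m$ implies almost sure recurrence of $\bar\eta$.

\subsection{An energy inequality}

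We begin with a deterministic estimate. It says that the heat flow can change the pairing with a test function of small energy only by dissipating $\ell^2$ norm. Norms and inner products without a subscript are those of $\ell^2(V)$.

\begin{lemma}\label{lem:energy}
Let $\eta\in\Omega$ and $P=P^\eta_{0,1}$. For finitely supported $f$ and any $g\in\ell^2(V)$,
\[
\langle f,g-Pg\rangle^2\leq\frac12\Bigl(\int_0^1\cE_{\eta_t}(f)\dd t\Bigr)\bigl(\|g\|^2-\|Pg\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $g$, so we may assume that $g$ has finite support. Let $\Lambda$ be a finite set containing both supports, and let $u_t=P^\Lambda_{t,1}g$, extended by zero outside $\Lambda$. For almost every $t\in[0,1]$,
\[
\partial_t\langle f,u_t\rangle=\cE_{\eta_t}(f,u_t)
\qquad\text{and}\qquad
\partial_t\|u_t\|^2=2\cE_{\eta_t}(u_t).
\]
Integrating and applying Cauchy--Schwarz, we get
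\[
\langle f,g-u_0\rangle^2
\leq\int_0^1\cE_{\eta_t}(f)\dd t\int_0^1\cE_{\eta_t}(u_t)\dd t
=\frac12\Bigl(\int_0^1\cE_{\eta_t}(f)\dd t\Bigr)\bigl(\|g\|^2-\|u_0\|^2\bigr).
\]
As $\Lambda\uparrow V$ we have $u_0\to Pg$ pointwise, and hence in $\ell^2(V)$ because $|u_0|\leq P|g|$.
\end{proof}

For the rest of this section, we assume only that the law of $\eta$ is $\theta_1$-invariant. Let $\mu$ be the product of this law with counting measure on $V$. The sequence $(\theta_n\eta,X_n)_{n\geq0}$ is a time-homogeneous Markov chain on $\Omega\times V$, possibly killed, with transition operator
\[
Tg(\eta,x)=\sum_yP^\eta_{0,1}(x,y)\,g(\theta_1\eta,y).
\]
By invariance and the bounds on row and column sums, $T$ is a contraction on $L^2(\mu)$ and
\begin{equation}\label{eq:sub}
\int Tg\dd\mu\leq\int g\dd\mu\qquad\text{for all }g\geq0.
\end{equation}
We regard a function on $V$ as a function on $\Omega\times V$ that ignores its first argument.

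\begin{lemma}[Restricted sector inequality]\label{lem:sector}
If $f:V\to\R$ is finitely supported with $\cE_m(f)<\infty$, then every $g\in L^2(\mu)$ satisfies
\[
\langle f,g-Tg\rangle_\mu^2\leq\cE_m(f)\,\langle g,g-Tg\rangle_\mu.
\]
\end{lemma}

\begin{proof}
Put $g'=g(\theta_1\eta,\cdot)$, so that $Tg(\eta,\cdot)=P^\eta_{0,1}g'$ and $\E\|g'\|^2=\|g\|_\mu^2$. Since $f$ does not depend on $\eta$, invariance also gives $\E\langle f,g'\rangle=\langle f,g\rangle_\mu$. Lemma~\ref{lem:energy} and Cauchy--Schwarz therefore yield
\[
\langle f,g-Tg\rangle_\mu^2
=\bigl(\E\langle f,g'-P^\eta_{0,1}g'\rangle\bigr)^2
\leq\tfrac12\cE_m(f)\bigl(\|g\|_\mu^2-\|Tg\|_\mu^2\bigr).
\]
To conclude, use $\|g\|_\mu^2-\|Tg\|_\mu^2=2\langle g,g-Tg\rangle_\mu-\|g-Tg\|_\mu^2$.
\end{proof}

\subsection{Bounds on return times via a Dirichlet principle}

Fix a finite set $A\subset V$. Let $\tau_0=0$ and let $\tau_k\in\N\cup\{\infty\}$ be the $k$th positive integer time at which the walk is in $A$. The chain watched on $\Omega\times A$ has transition operator
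\[
Sg(\eta,x)=\E^\eta_x\bigl[g(\theta_{\tau_1}\eta,X_{\tau_1});\ \tau_1<\infty\bigr],\qquad x\in A.
\]
We need the classical fact that inducing preserves subinvariance: for bounded $g\geq0$ on $\Omega\times A$,
\begin{equation}\label{eq:induced}
\int_{\Omega\times A}Sg\dd\mu\leq\int_{\Omega\times A}g\dd\mu.
\end{equation}
To see this, let $g_0$ be $g$ extended by zero and set $g_{n+1}=\one_{A^c}Tg_n$. Decomposing according to the value of $\tau_1$ gives $Sg=\sum_{n\geq0}\one_ATg_n$. By \eqref{eq:sub} we have $\int\one_ATg_n\dd\mu\leq\int g_n\dd\mu-\int g_{n+1}\dd\mu$, and the sum telescopes.

\begin{proposition}[Dirichlet principle]\label{prop:dirichlet}
Let $f:V\to\R$ be finitely supported and equal to one on $A$. For every $\lambda\in(0,1)$ and $k\geq1$, with the convention $\lambda^\infty=0$,
\[
\sum_{x\in A}\E\,\E^\eta_x\bigl[1-\lambda^{\tau_k}\bigr]\leq k\Bigl((1-\lambda)\|f\|^2+\cE_m(f)\Bigr).
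\]
\end{proposition}

\begin{proof}
We may assume that $\cE_m(f)<\infty$. Let $H$ be the first non-negative integer time at which the walk is in $A$, and let $h(\eta,x)=\E^\eta_x\lambda^H$. Since $0\leq h\leq1$ and $h\leq\sum_{n\geq0}\lambda^nT^n\one_A$, it follows from \eqref{eq:sub} that $h\in L^1(\mu)\cap L^2(\mu)$. The Markov property gives $\lambda Th(\eta,x)=\E^\eta_x\lambda^{\tau_1}$. Hence
\[
\psi:=h-\lambda Th=(1-\lambda)h+\lambda(h-Th)
\]
vanishes off $\Omega\times A$ and equals $\E^\eta_x[1-\lambda^{\tau_1}]$ on it. Write $K=\int\psi\dd\mu\in[0,|A|]$. As $h$ and $f$ both equal one on $\Omega\times A$, we can compute $K$ by pairing $\psi$ with either of them:
\begin{align}
K&=(1-\lambda)\|h\|_\mu^2+\lambda\langle h,h-Th\rangle_\mu,\label{eq:K1}\\
K&=(1-\lambda)\langle f,h\rangle_\mu+\lambda\langle f,h-Th\rangle_\mu.\label{eq:K2}
\end{align}
Apply Lemma~\ref{lem:sector} to \eqref{eq:K2}, then use Cauchy--Schwarz and \eqref{eq:K1}:
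\[
K\leq(1-\lambda)\|f\|\,\|h\|_\mu+\lambda\,\cE_m(f)^{1/2}\langle h,h-Th\rangle_\mu^{1/2}
\leq\bigl((1-\lambda)\|f\|^2+\lambda\cE_m(f)\bigr)^{1/2}K^{1/2}.
\]
This proves the case $k=1$. For general $k$ and $x\in A$, the strong Markov property gives
\[
\E^\eta_x[1-\lambda^{\tau_k}]
=\sum_{j=0}^{k-1}\E^\eta_x\bigl[\lambda^{\tau_j}\psi(\theta_{\tau_j}\eta,X_{\tau_j});\ \tau_j<\infty\bigr]
\leq\sum_{j=0}^{k-1}S^j\psi(\eta,x).
\]
By \eqref{eq:induced}, the integral of the right side over $\Omega\times A$ is at most $kK$.
\end{proof}

\section{Proofs of the collision theorems}\label{sec:proofs}

It is enough to consider integer times, by the following observation from \cite[Lemma 3.2]{HH}. We recall the argument since our setting is more general.

\begin{lemma}\label{lem:leb}
Let $\eta$ be time-stationary with the infinite collisions property. For two conditionally independent walks started from the same vertex, $\{t\geq0:X_t=Y_t\}$ almost surely has infinite Lebesgue measure.
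\end{lemma}

\begin{proof}
Let $J>0$ be the first time either walk jumps, and put $M(u)=\#\{n\geq0:X_{n+u}=Y_{n+u}\}$. For each fixed $u\in(0,1)$, time-stationarity and the Markov property at time $u$ show that $M(u)=\infty$ almost surely on $\{J>u\}$. By Fubini's theorem, the measure in question, which is $\int_0^1M(u)\dd u$, is almost surely infinite.
\end{proof}

\subsection{Euclidean lattices}

For $r\geq2$, define $\phi_r:\Z^2\to[0,1]$ by
\[
\phi_r(z)=\max\Bigl\{0,\,1-\frac{\log(1+|z|)}{\log r}\Bigr\},
\]
where $|z|$ is the Euclidean norm. The quantity $D_r=\sum_z(\phi_r(z+e_i)-\phi_r(z))^2$ is the same for $i=1,2$. For $z\neq0$ we have $\log(1+|z+e_1|)-\log(1+|z|)=z_1|z|^{-2}+O(|z|^{-2})$, while $\sum_{0<|z|\leq r}z_1^2|z|^{-4}=\pi\log r+O(1)$. Thus, for a universal constant $C$,
\begin{equation}\label{eq:test}
\phi_r(0)=1,\qquad\|\phi_r\|^2\leq Cr^2,\qquad D_r\leq\frac{\pi}{\log r}+\frac{C}{(\log r)^2}.
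\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pair $(X,Y)$ is the walk in a time-stationary environment on $\Z^2\times\Z^2$. In this environment $(x,y)$ is joined to $(x',y)$ with conductance $\eta_t(\{x,x'\})$, and to $(x,y')$ with conductance $\eta_t(\{y,y'\})$. Let $m^{(2)}$ be its mean network. Writing $m_i=m(\{0,e_i\})$, we have $\|\eta\|_1=2(m_1+m_2)$.

Let $\Lambda=\{1,\dots,L\}^2$ and take
\[
A=\{(x,x):x\in\Lambda\},\qquad f(x,y)=\one_\Lambda(x)\,\phi_r(y-x).
\]
Then $f=1$ on $A$ and $\|f\|^2=L^2\|\phi_r\|^2$. The edges that move $y$ contribute $L^2(m_1+m_2)D_r$ to $\cE_{m^{(2)}}(f)$. Those that move $x$ within $\Lambda$ contribute at most the same amount, and those that move $x$ across the boundary of $\Lambda$ contribute $2L(m_1+m_2)\|\phi_r\|^2$. Hence
\[
\cE_{m^{(2)}}(f)\leq L^2\|\eta\|_1D_r+L\|\eta\|_1\|\phi_r\|^2.
\]
Let $\sigma_k$ be the $k$th positive integer collision time. Every visit to $A$ is a collision, so $\sigma_k\leq\tau_k$. By spatial stationarity, the law of $\sigma_k$ averaged over $\eta$ is the same for every starting point in $A$. We apply Proposition~\ref{prop:dirichlet}, divide by $L^2$ and let $L\to\infty$ to obtain
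\begin{equation}\label{eq:laplace}
\E[1-\lambda^{\sigma_k}]\leq k\bigl((1-\lambda)\|\phi_r\|^2+\|\eta\|_1D_r\bigr).
\end{equation}
For large $n$, choose $\lambda=n^{-1/n}$ and $r=\sqrt n/(\log n)^2$. Then $1-\lambda\leq(\log n)/n$, and $1-\lambda^{\sigma_k}\geq1-1/n$ on the event $\{\sigma_k>n\}=\{N_n<k\}$. By \eqref{eq:test} and \eqref{eq:laplace},
\[
\pr(N_n<k)\leq\frac{k}{1-1/n}\Bigl(\frac{C}{(\log n)^3}+\|\eta\|_1\frac{2\pi+o(1)}{\log n}\Bigr),
\]
where the $o(1)$ term depends only on $n$. This gives \eqref{eq:main}; for the finitely many remaining $n$ we may take $\eps_n=\log n$. Letting $n\to\infty$ with $k$ fixed shows that every $\sigma_k$ is almost surely finite, and Lemma~\ref{lem:leb} completes the proof.
\end{proof}

\begin{remark}\label{rem:constant}
If every edge of $\Z^2$ has constant conductance $a>0$, then $\|\eta\|_1=4a$ and the local limit theorem gives $\pr(X_n=Y_n)\sim1/(8\pi an)$. The times $\sigma_k$ form a renewal process, so the renewal equation and Karamata's Tauberian theorem give $\pr(\sigma_1>n)\sim8\pi a/\log n$. Since $\pr(N_n<k)\geq1-\pr(\sigma_1\leq n)^k$, the bound \eqref{eq:main} is an asymptotic equality for each fixed $k$.
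\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:triple}]
Apply Proposition~\ref{prop:dirichlet} to the walk $(X,Y,Z)$ on $\Z^3$, with $\Lambda=\{1,\dots,L\}$, $A=\{(x,x,x):x\in\Lambda\}$ and $f(x,y,z)=\one_\Lambda(x)\phi_r(y-x,z-x)$. Each edge has mean conductance $a=\|\eta\|_1/2$. Moves of $y$ and of $z$ each contribute $LaD_r$ to the energy. A move of $x$ within $\Lambda$ changes the argument of $\phi_r$ by $\pm(e_1+e_2)$, so these moves contribute at most $4LaD_r$. The boundary contributes $2a\|\phi_r\|^2$. As above, the $k$th positive integer time $\sigma_k$ of a triple collision satisfies
\[
\pr(\sigma_k=\infty)\leq\E[1-\lambda^{\sigma_k}]\leq k\bigl((1-\lambda)\|\phi_r\|^2+6aD_r\bigr).
\]
Let $\lambda\uparrow1$ and then $r\to\infty$.
\end{proof}

\subsection{Recurrence and collisions in general networks}

In a static network, the probability of a collision at time $n$ equals the probability of a return at time $2n$. This identity fails in a dynamic environment, where Cauchy--Schwarz instead bounds a return probability by a forward and a backward collision probability. We first show that the two directions of time behave alike.

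For $x\in V$, $\ell\in\Z$ and $n\geq0$, set
\[
c_n^+(x,\ell)=\sum_vP^\eta_{\ell,\ell+n}(x,v)^2,\qquad
c_n^-(x,\ell)=\sum_vP^\eta_{\ell-n,\ell}(v,x)^2,\qquad
C^\pm=\sum_{n\geq0}c_n^\pm.
\]
A \emph{backward walk} from $(x,\ell)$ is a walk in $R\eta$ started from $x$ at time $-\ell$. By \eqref{eq:transpose}, $C^+(x,\ell)$ and $C^-(x,\ell)$ are the expected numbers, given $\eta$, of integer-time collisions of two independent forward, respectively backward, walks from $(x,\ell)$. The implication from (c) to (a) below is \cite[Proposition 3.1]{HH}, which adapts \cite{HP}, and the identity \eqref{eq:last} is taken from there.

\begin{proposition}\label{prop:reversal}
Let $\eta$ be time-stationary and unimodular. The events $\{C^+(o,0)<\infty\}$ and $\{C^-(o,0)<\infty\}$ agree up to a null set, and the following are equivalent:
\begin{enumerate}
\item[\emph{(a)}] $\eta$ has the infinite collisions property;
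\item[\emph{(b)}] $C^+(o,0)=\infty$ almost surely;
\item[\emph{(c)}] $C^-(o,0)=\infty$ almost surely;
\item[\emph{(d)}] $R\eta$ has the infinite collisions property.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q^\pm(x,\ell)$ be the probability, given $\eta$, that two independent forward or backward walks from $(x,\ell)$ have no integer-time collision other than the initial one. Let $p$ be the unconditional probability that two forward walks from $(o,0)$ have only finitely many integer-time collisions. Decomposing at the last of these, and then using \eqref{eq:mtp} and time-stationarity, we get
\begin{align}
p&=\sum_{n\geq0}\E\sum_vP^\eta_{0,n}(o,v)^2q^+(v,n)\notag\\
&=\sum_{n\geq0}\E\sum_vP^\eta_{0,n}(v,o)^2q^+(o,n)
=\E\bigl[q^+(o,0)\,C^-(o,0)\bigr].\label{eq:last}
\end{align}
The environment $R\eta$ is also time-stationary and unimodular, so $\E[q^-(o,0)C^+(o,0)]\leq1$. Hence almost surely $q^-(o,0)>0$ implies $C^+(o,0)<\infty$. By unimodularity and time-stationarity, this implication almost surely holds at every point of $V\times\Z$.

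Suppose that $C^-(o,0)<\infty$. Two backward walks from $(o,0)$ then have a final integer-time collision with conditional probability one, that is,
\[
\sum_{n\geq0}\sum_vP^\eta_{-n,0}(v,o)^2q^-(v,-n)=1.
\]
Choose $(v,n)$ for which the summand is positive. Then $C^+(v,-n)<\infty$, while the Chapman--Kolmogorov equations give
\[
C^+(v,-n)\geq P^\eta_{-n,0}(v,o)^2\,C^+(o,0).
\]
Thus $C^+(o,0)<\infty$. Exchanging $\eta$ and $R\eta$ proves the first assertion, and hence the equivalence of (b) and (c).

Clearly (a) implies (b). If (c) holds, then \eqref{eq:last} forces $q^+(o,0)=0$ almost surely, so that $p=0$. This is (a) at the root, and unimodularity extends it to all vertices. The same argument for $R\eta$ deals with (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) Since $\bar\eta$ is $\mathcal I$-measurable, the regular conditional law of $\eta$ given $\bar\eta$ is almost surely $\theta_1$-invariant. By \eqref{eq:birkhoff}, its mean network is $\bar\eta$. Apply Proposition~\ref{prop:dirichlet} to this law with $A=\{x\}$, and let $\lambda\uparrow1$. For the walk started from $x$, we obtain
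\[
\pr(\tau_k=\infty\mid\bar\eta)\leq k\inf\bigl\{\cE_{\bar\eta}(f):f\text{ finitely supported},\ f(x)=1\bigr\}=0
\]
almost surely, for every $k$.

(ii) Suppose that the infinite collisions property fails. By Proposition~\ref{prop:reversal}, there is $M<\infty$ such that
\[
B=\{\eta:C^+(o,0)\leq M\text{ and }C^-(o,0)\leq M\}
\]
has positive probability. Let $X$ start from $o$ at time zero, and consider
\[
U=\one_B(\eta)\sum_{n\geq0}\one(X_n=o)\,\one_B(\theta_n\eta).
\]
For $n\geq0$ and $j=\lfloor n/2\rfloor$,
\[
P^\eta_{0,n}(o,o)=\sum_vP^\eta_{0,j}(o,v)P^\eta_{j,n}(v,o)\leq\tfrac12c_j^+(o,0)+\tfrac12c_{n-j}^-(o,n).
\]
Multiply by $\one_B(\eta)\one_B(\theta_n\eta)$ and take expectations. In the first term we discard the second indicator. In the second term we discard the first indicator and shift time by $n$. Summing over $n$ gives
\[
\E U\leq\frac12\sum_{n\geq0}\E\Bigl[\one_B(\eta)\bigl(c^+_{\lfloor n/2\rfloor}(o,0)+c^-_{\lceil n/2\rceil}(o,0)\bigr)\Bigr]\leq2M.
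\]

On the other hand, take $A=\{o\}$. By recurrence, all the $\tau_k$ are finite and $S1=1$ almost surely. Applying \eqref{eq:induced} to the indicators of a set and of its complement shows that equality holds for both. Thus the law of $\eta$ is invariant for $S$, and $(\theta_{\tau_k}\eta)_{k\geq0}$ is a stationary Markov chain. By the Poincar\'e recurrence theorem, almost surely on $\{\eta\in B\}$ this chain visits $B$ infinitely often. So $U=\infty$ with positive probability, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:start}]
By \eqref{eq:birkhoff} and time-stationarity, almost surely every edge with $\bar\eta(e)=0$ has $\eta_t(e)=0$ for almost every $t$. Such edges are never crossed, which proves the last assertion.

Every edge with $\bar\eta(e)>0$ almost surely has $\int_{-\infty}^0\eta_t(e)\dd t=\infty$. Given a path of such edges from $x$ to $y$, we can therefore choose disjoint bounded intervals of negative time, in the order of the path, on which the respective edges have positive integrated conductance. By local integrability, a walk has positive probability of making exactly these jumps, and also of making no jump in a given bounded interval. Hence $P^\eta_{-n,0}(x,x)P^\eta_{-n,0}(x,y)>0$ for some $n\in\N$.

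By Theorem~\ref{thm:general}, Lemma~\ref{lem:leb} and time-stationarity, almost every $\eta$ has the following property: for all $n$, two walks started from $(x,-n)$ satisfy both collision statements with conditional probability one. Conditioning these walks to be at $x$ and $y$ at time zero and using the Markov property completes the proof.
\end{proof}

\section{Optimality of the first moment condition}\label{sec:sharp}

In the terminology of \cite{HH}, a stationary Markovian environment is \textbf{strongly reversible} if $\eta$ and $R\eta$ have the same conditional law given the germ $\sigma$-algebra at time zero. This holds for a stationary reversible non-explosive Markov jump process. Indeed, such a process is almost surely constant near time zero, and given its value there, its past and future are independent with the same law.

We first construct a single conductance process. Rapid resampling allows it to turn an arbitrarily slow divergence of the mean of $\nu$ into rare, very large increments of its time integral. Constants $c,C>0$ may change from line to line.

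\begin{lemma}\label{lem:clock}
Let $\nu$ have infinite mean. There is a stationary reversible non-explosive Markov jump process $(a_t)_{t\in\R}$ with marginal $\nu$ and the following property. If $A_t=\int_0^ta_s\dd s$, and $W$ is an independent rate-one simple random walk on $\Z$ started at zero, then
\[
u_n:=\pr\bigl(W_{4A_t}=0\text{ for some }t\in[n,n+1]\bigr)\leq Cn^{-3/4}\qquad\text{for all }n\geq1.
\]
\end{lemma}

\begin{proof}
\emph{Construction.} As $\nu$ has infinite mean, we can recursively choose $0=b_0<b_1<\cdots$, tending to infinity, such that $I_j=[b_{j-1},b_j)$ and $w_j=\int_{I_j}x\,\nu(\mathrm dx)$ satisfy
\begin{equation}\label{eq:blocks}
\nu([b_j,\infty))\leq2^{-j}\qquad\text{and}\qquad w_j\geq4^j\Bigl(1+\sum_{i<j}w_i\Bigr)^2\qquad(j\geq1).
\end{equation}
Let $\nu_j=\nu(\,\cdot\mid I_j)$ and $\rho=\sum_{j\geq1}2^{-j}\nu_j$.

The process runs through a sequence of phases, each new phase independently having level $j$ with probability $2^{-j}$. A phase of level $j$ lasts an exponential time of mean $2^j\nu(I_j)\leq2$. During it, the process starts from a sample of $\nu_j$ and is resampled from $\nu_j$ at rate $\kappa_j$. By the law of large numbers, as $\kappa_j\to\infty$ the integral of the process over such a phase converges in distribution to an exponential variable of mean $2^jw_j$. Since $\exp(-2^{-j})>1/2$, we can fix $\kappa_j<\infty$ so that
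\begin{equation}\label{eq:good}
\text{the integral over a phase of level $j$ is at least $w_j$ with probability at least $1/2$.}
\end{equation}

This defines a Markov jump process with jump kernel
\[
Q(x,\mathrm dy)=\kappa_j\nu_j(\mathrm dy)+\frac{\rho(\mathrm dy)}{2^j\nu(I_j)},\qquad x\in I_j.
\]
It does not explode, since each phase contains finitely many jumps and the phases after the first have i.i.d.\ positive lengths. The measure
\[
\nu(\mathrm dx)Q(x,\mathrm dy)=\sum_j\kappa_j\nu(I_j)\,\nu_j(\mathrm dx)\nu_j(\mathrm dy)+\rho(\mathrm dx)\rho(\mathrm dy)
\]
is symmetric, so $\nu$ is reversible. Let $(a_t)_{t\in\R}$ be the stationary version. In this version phases end at mean rate $\sum_i\nu(I_i)/(2^i\nu(I_i))=1$, so phases of level $j$ begin at mean rate $2^{-j}$.

\smallskip
\emph{The estimate.} We may assume that $n\geq4$. Choose $J$ with $2^{J-1}<n^{3/4}\leq2^J$, and define
\[
F_1=\{a_t\geq b_J\text{ for some }t\in[n,n+1]\},\qquad F_2=\{A_n<w_{J+1}\}.
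\]
On $F_1$, either $a_n\geq b_J$ or a phase of level greater than $J$ begins in $[n,n+1]$. Thus $\pr(F_1)\leq2^{1-J}$.

To bound $\pr(F_2)$, consider the first $\lfloor n/4\rfloor$ phases that begin after time zero. The time at which the last of them ends is stochastically dominated by a sum of $\lfloor n/4\rfloor+1$ independent exponentials of mean two, so it exceeds $n$ with probability at most $Ce^{-cn}$. By \eqref{eq:good}, each of these phases independently has integral at least $w_{J+1}$ with probability at least $2^{-J-2}\geq n^{-3/4}/8$. Therefore
\[
\pr(F_2)\leq Ce^{-cn}+\bigl(1-n^{-3/4}/8\bigr)^{\lfloor n/4\rfloor}\leq Ce^{-cn^{1/4}}.
\]

For $0<s\leq t$, the bound $\sup_x\pr(W_v=x)\leq Cv^{-1/2}$ gives
\[
\pr(W\text{ visits $0$ during }[s,t])\leq\pr(W_s=0)+\frac12\int_s^t\pr(|W_v|=1)\dd v\leq\frac{C(1+t-s)}{\sqrt s}.
\]
We apply this conditionally on $a$, off $F_1\cup F_2$, with $s=4A_n$ and $t=4A_{n+1}$. Off $F_1$, the increment $A_{n+1}-A_n$ equals $\int_n^{n+1}a_v\one(a_v<b_J)\dd v$, a random variable of mean $w_1+\dots+w_J$. Using \eqref{eq:blocks}, we conclude that
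\[
u_n\leq\pr(F_1)+\pr(F_2)+\frac{C(1+w_1+\dots+w_J)}{\sqrt{w_{J+1}}}
\leq C2^{-J}+Ce^{-cn^{1/4}}\leq Cn^{-3/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $a$ and $a'$ be independent copies of the process in Lemma~\ref{lem:clock}. At time $t$, give every horizontal edge of $\Z^2$ conductance $a_t$ and every vertical edge conductance $a'_t$. This environment is stationary, Markovian and strongly reversible, with marginal $\nu$. It is non-explosive because its conductances are almost surely bounded on bounded time intervals.

The horizontal coordinate of $X-Y$ is a simple random walk jumping at rate $4a_t$, and the vertical coordinate is one jumping at rate $4a'_t$. Since $a$ and $a'$ are independent, under $\pr$ the two coordinates are independent copies of $(W_{4A_t})_{t\geq0}$. A collision during $[n,n+1]$ requires both to visit zero in that interval, so it has probability at most $u_n^2\leq Cn^{-3/2}$. The theorem follows from the Borel--Cantelli lemma.
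\end{proof}

\end{document}
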